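\documentclass[a4paper,10pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\step}[2]{\par\smallskip\noindent\texttt{Step #1} -- {\itshape #2}\par\nopagebreak\noindent}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Def}{Def}
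\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Obstructed deformations of $\del\delbar$-manifolds with torsion canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\del\delbar$-Lemma, Bogomolov-Tian-Todorov theorem, Kuranishi space, non-K\"ahler Calabi-Yau manifold, Albanese map}
\subjclass[2020]{32G05; 32Q25; 32J18; 53C55}

\begin{document}

\begin{abstract}
We show that the Bogomolov-Tian-Todorov theorem fails for compact complex manifolds that satisfy the $\del\delbar$-Lemma and have torsion canonical bundle. There is a counterexample in dimension five, and every singularity defined over $\Q$ occurs, up to a smooth factor, as the Kuranishi space of such a manifold. We also answer a question of Anthes, Cattaneo, Rollenske, and Tomassini on the fibres of the Albanese map.
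\end{abstract}

\maketitle

\section*{Introduction}

Many theorems on compact K\"ahler manifolds use the metric only through one cohomological consequence. A compact complex manifold $X$ satisfies the {\em $\del\delbar$-Lemma}, or is a {\em $\del\delbar$-manifold}, if
$$ \ker\del\cap\ker\delbar\cap\imm\de \;=\; \imm\del\delbar $$
on its differential forms. By P. Deligne, Ph. Griffiths, J. Morgan, and D. Sullivan, \cite[(5.21)]{dgms}, this holds exactly when the Fr\"olicher spectral sequence degenerates at the first page and the Hodge filtration defines a Hodge structure of weight $k$ on each $H^k(X;\C)$.

\medskip

One such theorem is due to F. Bogomolov, G. Tian, and A. Todorov, \cite{bogomolov, tian, todorov}: if $X$ is compact K\"ahler and the canonical bundle $K_X$ is trivial, then the Kuranishi space $\Kur(X)$ is smooth. Each of the two hypotheses can be relaxed separately. For K\"ahler manifolds it is enough that $K_X$ be torsion, see \cite{ran, iacono-manetti}. For trivial $K_X$ it is enough to have the $\del\delbar$-Lemma, or even just the degeneration of the Fr\"olicher spectral sequence, see \cite{popovici, kkp} and \cite[Theorem 3.3]{acrt}. Some cohomological assumption is needed, as the complex parallelizable examples of \'E. Ghys, \cite{ghys}, and S. Rollenske, \cite{rollenske}, show.

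This paper is concerned with the problem whether both hypotheses can be relaxed together: {\em does a $\del\delbar$-manifold with torsion canonical bundle have unobstructed deformations?} Such manifolds are Calabi-Yau in the sense of V. Tosatti, \cite{tosatti}. An unobstructedness statement for torsion $K_X$, assuming only the degeneration of the Fr\"olicher spectral sequence, appears in D. Iacono's paper \cite{iacono}. The argument passes to the canonical cyclic cover, and so it applies when the spectral sequence of the cover degenerates. We prove that a hypothesis on $X$ alone does not suffice.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:five}).}
{\itshape
There exists a balanced $\del\delbar$-manifold $X$ of complex dimension $5$ with $K_X^{\otimes 2}\simeq\OO_X$ whose Kuranishi space is the germ $\{xy=0\}\subset(\C^{22},0)$.
}
\smallskip

In fact, these manifolds obey Murphy's law in the sense of R. Vakil, \cite{vakil}.

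\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:murphy}).}
{\itshape
Let $S$ be a scheme of finite type over $\Q$ and $p\in S(\C)$. There exists a balanced $\del\delbar$-manifold $X$ with $K_X^{\otimes 2}\simeq\OO_X$ whose Kuranishi space is isomorphic, up to smooth factors, to the germ of $S_\C$ at $p$.
}
\smallskip

Thus the Kuranishi space of a $\del\delbar$-manifold is always smooth when $K_X$ has order one, while it can be non-reduced and have any number of components when $K_X$ has order two.

\medskip

The examples combine two known constructions. The first one is a family of complex tori over a compact base $B$ whose complex structure varies along twistor lines. It goes back to A. Blanchard, \cite{blanchard}, and M. Atiyah, \cite{atiyah}, and it was used to cancel the canonical bundle of the base, e.g., by T. Fei, \cite{fei}. The second one is the suspension of an automorphism over an elliptic curve, see \cite[\S3]{tosatti} for its history. For a suitable elliptic curve, only the invariant part of the cohomology of the fibre survives. This is the mechanism behind the $\del\delbar$-solvmanifolds of H. Kasuya, \cite{kasuya}, and of D. Angella and H. Kasuya, \cite{angella-kasuya}.

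We choose the automorphism by means of a Pisot unit of norm $-1$. Then the only invariant cohomology classes of the torus are the constants and the multiples of the volume form, so the variation of its complex structure is invisible to Hodge theory. On the other hand, the corresponding Kodaira-Spencer classes are invariant. As a result, the deformation theory of the suspension is that of $B$ together with a collection of maps $B\to\PP^1$, see Theorem \ref{thm:kur}.

\medskip

Suspensions also settle a second problem. B. Anthes, A. Cattaneo, S. Rollenske, and A. Tomassini proved in \cite[\S2]{acrt} that the Albanese map of a $\del\delbar$-manifold with trivial canonical bundle is a surjective submersion. They asked whether its fibres satisfy the $\del\delbar$-Lemma, which would give an inductive structure theory. The answer is negative.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:albanese}).}
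{\itshape
There exists a $\del\delbar$-manifold of complex dimension $9$ with trivial canonical bundle such that no fibre of its Albanese map satisfies the $\del\delbar$-Lemma.
}

\section{Preliminaries and notations on deformations}

In this section, we collect the standard facts of deformation theory that are used below; general references are \cite{manetti, sernesi}. We write $\Theta_Z$ for the holomorphic tangent bundle of a complex manifold $Z$, and $\wedge^{0,\bullet}(Z;\F)$ for the Dolbeault complex of a holomorphic vector bundle $\F$.

\subsection{Deformation functors}\label{subsec:functors}
Our functors are defined on local Artin $\C$-algebras $(R,\m)$, and they all have hulls. The hull of the functor $\Def(Z)$ of deformations of a compact complex manifold $Z$ is the completion of $\Kur(Z)$. Analytic germs with isomorphic completions are isomorphic, \cite{artin}.

If $D\to D'$ is a smooth morphism of functors, then the hull of $D$ is the product of the hull of $D'$ with a smooth germ. We denote by $\sim$ the equivalence relation generated by smooth morphisms. By the {\em standard smoothness criterion}, a morphism is smooth if it is surjective on tangent spaces and injective on compatible complete obstruction spaces.

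For a differential graded Lie algebra $\LL$, the functor $\Def_{\LL}$ assigns to $R$ the set of Maurer-Cartan elements of $\LL^1\otimes\m$ modulo the gauge action of $\exp(\LL^0\otimes\m)$. Its tangent space is $H^1(\LL)$, and $H^2(\LL)$ is a complete obstruction space.

\subsection{The Kodaira-Spencer algebra}\label{subsec:ks}
The functor $\Def(Z)$ is the one associated to $\wedge^{0,\bullet}(Z;\Theta_Z)$. We need the following concrete form of this fact. For $\xi\in\wedge^{0,1}(Z;\Theta_Z)\otimes\m$, let $\I_\xi$ be the sheaf of $\mathcal{C}^\infty_Z\otimes R$-modules generated by the $1$-forms $\alpha-\xi\lrcorner\alpha$, where $\alpha$ is of type $(1,0)$. Then $\xi$ is a Maurer-Cartan element if and only if $\de\I_\xi$ lies in the ideal generated by $\I_\xi$. In this case the corresponding deformation has structure sheaf
$$ \OO_\xi \;:=\; \left\{h\in\mathcal{C}^\infty_Z\otimes R \;:\; \de h\in\I_\xi\right\} \;. $$
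An element $a\in\wedge^{0,0}(Z;\Theta_Z)\otimes\m$ acts on the sheaves $\I_\xi$ and $\OO_\xi$ by the exponential of the Lie derivative. This is the gauge action, and every isomorphism of deformations is of this form.

\subsection{Deformations of maps and of pairs}\label{subsec:pairs}
Let $f=(f_j)_j$ be a finite collection of holomorphic maps from a compact complex manifold $B$ to $\PP^1$. We denote by $\Def(B,f)$ the functor of deformations of $B$ together with extensions of all the $f_j$, the target being fixed. The obstruction to extending $f_j$ lies in $H^1(B;f_j^*\Theta_{\PP^1})$. Hence $\Def(B,f)\to\Def(B)$ is smooth if these groups vanish.

For a submanifold $W\subset V$, let $\Def(V,W)$ be the functor of deformations of the pair, and $\Hilb(V,W)$ the functor of deformations of $W$ inside the fixed $V$.

\begin{lem}\label{lem:pairs}
Let $V$ be a projective manifold and $W$ a closed submanifold with ideal sheaf $I_W$ and normal bundle $N$.
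\begin{enumerate}[(i)]
\item If $H^1(V;\Theta_V)=0$, then $\Hilb(V,W)\sim\Def(V,W)$.
\item If $H^1(W;N)=0$, then $\Def(V,W)\sim\Def(V)$.
\item If $H^2(V;\Theta_V\otimes I_W)=0$, then $\Def(V,W)\sim\Def(W)$.
\item If $W$ has codimension at least two and $\sigma\colon\tilde V\to V$ is the blow-up along $W$, then $\Def(V,W)\sim\Def(\tilde V)$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent and obstruction spaces of $\Def(V,W)$ are $H^1$ and $H^2$ of the sheaf $\Theta_V\langle W\rangle$ of vector fields tangent to $W$, see \cite[\S3.4.4]{sernesi}. We apply the standard smoothness criterion. For (i) and (ii), use the exact sequence $0\to\Theta_V\langle W\rangle\to\Theta_V\to N\to0$. For (iii), use $0\to\Theta_V\otimes I_W\to\Theta_V\langle W\rangle\to\Theta_W\to0$. For (iv), blowing up in families gives a morphism $\Def(V,W)\to\Def(\tilde V)$. The cokernel of $\Theta_{\tilde V}\to\sigma^*\Theta_V$ is the universal quotient bundle on the exceptional divisor, whose derived direct image is $N$. Hence $R\sigma_*\Theta_{\tilde V}\simeq\Theta_V\langle W\rangle$, and the criterion applies.
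\end{proof}

\section{Cohomologies of suspensions}

In this section, we compute the Dolbeault cohomology of a suspension, and we deduce a criterion for the $\del\delbar$-Lemma; compare \cite{kasuya, angella-kasuya} for solvmanifolds.

\subsection{Notations}\label{subsec:susp}
Let $Z$ be a compact connected complex manifold with an automorphism $\phi$. Throughout, $\F$ denotes one of the bundles $\Theta_Z$ and $\Omega^p_Z$, for $p\geq0$. We assume that $\phi$ acts semi-simply on all the spaces $H^q(Z;\F)$. Fix $c>0$ so small that none of the finitely many eigenvalues of $\phi$ on these spaces has the form $e^{2\pi n/c}$ with $n\in\Z\setminus\{0\}$.

The {\em suspension} $X$ of $\phi$ is the quotient of $Z\times\C$ by the group generated by
$$ (x,z)\mapsto(\phi(x),z+1) \qquad\text{ and }\qquad (x,z)\mapsto(x,z+\sqrt{-1}\,c) \;. $$
It is a holomorphic fibre bundle $\varpi\colon X\to E:=\C/(\Z+\sqrt{-1}\,c\,\Z)$ with fibre $Z$. The bundle $\F$ induces a holomorphic bundle $\tilde\F$ on $X$, and there are holomorphic splittings
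\begin{equation}\label{eq:split}
\Omega^p_X \;=\; \tilde\Omega^p_Z\oplus\de z\wedge\tilde\Omega^{p-1}_Z \;, \qquad \Theta_X \;=\; \tilde\Theta_Z\oplus\OO_X\,\del_z \;.
\end{equation}
We regard $\phi$-invariant tensors on $Z$ as tensors on $X$.

\subsection{Dolbeault cohomology and $\del\delbar$-Lemma for suspensions}

\begin{prop}\label{prop:susp}
Let $C^\bullet\subseteq\wedge^{0,\bullet}(Z;\F)$ be a sub-complex of $\phi$-invariant forms whose cohomology maps isomorphically onto the invariant part $H^\bullet(Z;\F)^\phi$. Then the inclusion
$$ C^\bullet\oplus\de\bar z\wedge C^{\bullet-1} \;\hookrightarrow\; \wedge^{0,\bullet}(X;\tilde\F) $$
is a quasi-isomorphism.
\end{prop}

\begin{proof}
The sheaf $R^q\varpi_*\tilde\F$ is the flat holomorphic bundle on $E$ with fibre $H^q(Z;\F)$. By semi-simplicity, it is a sum of line bundles of degree zero, one for each eigenvalue $\chi$, counted with multiplicity. The sections of such a line bundle are the entire functions $h$ with $h(z+\sqrt{-1}\,c)=h(z)$ and $h(z+1)=\chi^{-1}h(z)$. Writing $h=\sum_nh_ne^{2\pi nz/c}$, we see from the choice of $c$ that $h=0$ unless $\chi=1$. So the summands with $\chi\neq1$ have $H^0=0$, and then $H^1=0$ by the Riemann-Roch theorem.

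The Leray spectral sequence therefore reduces to the exact sequences
$$ 0\to H^1(E;\OO_E)\otimes H^{q-1}(Z;\F)^\phi\to H^q(X;\tilde\F)\to H^q(Z;\F)^\phi\to0 \;. $$
The second map is the restriction to a fibre, so it maps $H^q(C^\bullet)$ isomorphically onto the right-hand term. Since $\de\bar z$ generates $H^1(E;\OO_E)$, multiplicativity identifies $\de\bar z\wedge H^{q-1}(C^\bullet)$ with the left-hand term.
\end{proof}

\begin{cor}\label{cor:ddbar}
Suppose that there is a bi-graded space $\HH$ of $\de$-closed $\phi$-invariant forms on $Z$ that is stable under conjugation and maps isomorphically onto $H^{\bullet,\bullet}_{\delbar}(Z)^\phi$. Then $X$ satisfies the $\del\delbar$-Lemma, and $H^{\bullet,\bullet}_{\delbar}(X)\simeq\HH\otimes\wedge^\bullet\langle\de z,\de\bar z\rangle$.
\end{cor}

\begin{proof}
Consider $\HH':=\HH\otimes\wedge^\bullet\langle\de z,\de\bar z\rangle$ as a double complex with zero differentials. By \eqref{eq:split} and Proposition \ref{prop:susp}, its inclusion in the forms on $X$ is an isomorphism on the first page of the Fr\"olicher spectral sequence. Hence the spectral sequence degenerates, and $\HH'\to H^\bullet(X;\C)$ is an isomorphism of filtered spaces. As $\HH'$ is stable under conjugation, its bi-grading is a Hodge decomposition. We conclude by \cite[(5.21)]{dgms}.
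\end{proof}

\section{Kuranishi spaces of suspended families of tori}

In this section, we associate a $\del\delbar$-manifold to any connected projective manifold $B$ with holomorphic maps $g_1,\ldots,g_s\colon B\to\PP^1$, where $s\geq1$. We then determine its Kuranishi space.

\subsection{A unit of norm $-1$}
Set $d:=2s+1$ and $P(x):=x^d-x^{d-1}-\cdots-x-1$, so that $(x-1)P(x)=x^{d+1}-2x^d+1$. By Rouch\'e's theorem on circles of radius slightly larger than one, the latter polynomial has $d$ roots in the closed unit disc. Its only root on the unit circle is the simple root $1$. So $P$ has $d-1$ roots in the open unit disc, and, since $P(0)=-1$, it is irreducible over $\Q$. It has one positive root by Descartes' rule, and no negative root because $d$ is odd.

Let $M\in\GL(d;\Z)$ be the negative of the companion matrix of $P$. We index its eigenvalues by $J:=\{-s,\ldots,s\}$ in such a way that
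$$ \lambda_0<-1 \;, \qquad \lambda_{-j}=\bar\lambda_j \;, \qquad |\lambda_j|<1 \ \text{ for } j\neq0 \;, \qquad \prod_{j\in J}\lambda_j=\det M=-1 \;. $$
For $k\in\Z^J$ write $\lambda^k:=\prod_j\lambda_j^{k_j}$. The next lemma is a case of M. Mignotte's theorem on the conjugates of a Pisot number, \cite{mignotte}.

\begin{lem}\label{lem:pisot}
We have $\lambda^k=1$ if and only if all the $k_j$ are equal to the same even integer.
\end{lem}

\begin{proof}
Suppose $\lambda^k=1$, and let $k_i$ be the least entry of $k$. Then $\prod_{j\neq i}\lambda_j^{k_j-k_i}=\pm1$. Apply a Galois automorphism that takes $\lambda_i$ to $\lambda_0$. The left-hand side becomes a product of non-negative powers of numbers of modulus less than one, so all the exponents vanish. Finally, if all the entries are equal to $k_i$, then $\lambda^k=(-1)^{k_i}$.
\end{proof}

\subsection{The construction}
Choose non-zero linear forms $\ell_j\colon\R^d\to\C$ with $\ell_j\circ M=\lambda_j\ell_j$ and $\ell_{-j}=\bar\ell_j$. Consider the real torus $T:=\R^d/\Z^d\times\R^d/\Z^d$, and let $\de u_j$ and $\de v_j$ be the $1$-forms defined by $\ell_j$ on the two factors. The space of constant complex $1$-forms on $T$ is $\bigoplus_{j\in J}W_j$, where
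$$ W_j \;:=\; \C\langle\de u_j,\de v_j\rangle \;, \qquad \overline{W_j} \;=\; W_{-j} \;. $$

Define a collection $f=(f_j)_{j\in J}$ of maps $B\to\PP^1$ as follows. The map $f_0$ is the constant $[1:\sqrt{-1}]$. For $j\geq1$, if $g_j=[a:b]$, then $f_j:=[a:b]$ and $f_{-j}:=[-b:a]$. Identifying $W_j$ with $\C^2$ by the basis above, we get line sub-bundles
$$ F_j \;:=\; f_j^*\OO(-1) \;\subset\; B\times W_j \;. $$
The non-zero vectors $(a,b)$ and $(-\bar b,\bar a)$ are independent, and so are $(1,\sqrt{-1})$ and $(1,-\sqrt{-1})$. Hence
$$ B\times W_j \;=\; F_j\oplus\overline{F_{-j}} \qquad\text{ for every } j\in J \;. $$

We endow $Z:=B\times T$ with the almost-complex structure whose $(1,0)$-forms are spanned by those of $B$ and by the $F_j$. A local frame of $F_j$ is $\theta_j=a\,\de u_j+b\,\de v_j$, with $a$ and $b$ holomorphic on $B$, and
\begin{equation}\label{eq:dtheta}
\de\theta_j \;=\; \de a\wedge\de u_j+\de b\wedge\de v_j \;.
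\end{equation}
This lies in the ideal generated by the $(1,0)$-forms of $B$. So $Z$ is a complex manifold, $Z\to B$ is a holomorphic submersion, and $\Omega^1_{Z/B}$ is the pull-back of the holomorphic bundle $\bigoplus_jF_j$.

The torus $T$ acts holomorphically on $Z$ by translations. The map $\phi:=\id_B\times M\times M$ acts on $W_j$ by the scalar $\lambda_j$, so it is an automorphism of $Z$. The next lemma shows that it satisfies the assumption of Section \ref{subsec:susp}. We denote its suspension by
$$ X \;=\; X(B;g_1,\ldots,g_s) \;, \qquad \dim_\C X \;=\; \dim_\C B+2s+2 \;, $$
and the natural projection by $\pi\colon X\to B\times E$.

\subsection{Cohomologies and canonical bundle}

\begin{lem}\label{lem:inv}
The $T$-invariant forms in $\wedge^{0,\bullet}(Z;\F)$ compute $H^\bullet(Z;\F)$. The automorphism $\phi$ acts semi-simply on $H^\bullet(Z;\F)$, and the forms invariant under both $T$ and $\phi$ compute $H^\bullet(Z;\F)^\phi$.
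\end{lem}

\begin{proof}
The space $H^q(Z;\F)$ is a finite-dimensional continuous representation of $T$. By averaging, each of its isotypic components is the cohomology of the corresponding component of the Dolbeault complex. Consider a character $e^{2\pi\sqrt{-1}\gamma}$, where $\gamma$ is a non-zero real linear form. Dividing by this function, we identify its component with the space of $T$-invariant forms, endowed with the differential
$$ \delbar_\gamma \;:=\; \delbar+2\pi\sqrt{-1}\,(\de\gamma)^{0,1}\wedge\cdot \;. $$
Since $\de\gamma$ is real, $(\de\gamma)^{0,1}$ vanishes nowhere on the fibres of $Z\to B$. Choose a $T$-invariant vertical vector field $\zeta$ of type $(0,1)$ with $2\pi\sqrt{-1}\,\de\gamma(\zeta)=1$. Then
$$ \delbar_\gamma\iota_\zeta+\iota_\zeta\delbar_\gamma \;=\; \id+\left(\delbar\iota_\zeta+\iota_\zeta\delbar\right) \;. $$

The bundle $\F$ has a finite $T$-invariant holomorphic filtration whose quotients are pulled back from $B$. Filter the $T$-invariant forms by the sum of the filtration degree in $\F$ and the number of $(0,1)$-forms coming from $B$. The coefficients of invariant forms are functions on $B$, so, by the conjugate of \eqref{eq:dtheta}, the operator $\delbar$ strictly raises this filtration. The operator $\iota_\zeta$ preserves it. Hence $\delbar\iota_\zeta+\iota_\zeta\delbar$ is nilpotent. The complex thus has an automorphism that is homotopic to zero, and it is acyclic. This proves the first assertion.

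The complex of $T$-invariant forms is a finite direct sum of sub-complexes on which $\phi$ acts by scalars $\lambda^k$. The other assertions follow.
\end{proof}

\begin{prop}\label{prop:X}
The manifold $X=X(B;g_1,\ldots,g_s)$ satisfies the $\del\delbar$-Lemma and admits a balanced metric. Moreover, set $L:=\bigotimes_{j=1}^sg_j^*\OO(1)$. Then
$$ K_X \;\simeq\; \pi^*\left(\left(K_B\otimes L^{-2}\right)\boxtimes\eta\right) \;, $$
where $\eta$ is a line bundle of order two on $E$. In particular, $K_X$ has order two if $K_B\simeq L^2$.
\end{prop}

\begin{proof}
The $T$-invariant forms on $Z$ are $\wedge^\bullet B\otimes\bigotimes_j\wedge^\bullet W_j$. The automorphism $\phi$ acts on $\bigotimes_j\wedge^{k_j}W_j$ by $\lambda^k$, where $k_j\in\{0,1,2\}$. By Lemma \ref{lem:pisot}, this eigenvalue is $1$ only if all the $k_j$ are $0$ or all are $2$. So the forms invariant under $T$ and $\phi$ are
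\begin{equation}\label{eq:invforms}
\wedge^\bullet B\otimes\C\langle1,\nu\rangle \;,
\end{equation}
where $\nu$ is the constant volume form of $T$, oriented as a fibre of $Z\to B$. The form $\nu$ is real, closed, and of type $(d,d)$. By Lemma \ref{lem:inv}, Corollary \ref{cor:ddbar} applies to $\HH:=\HH_B\otimes\C\langle1,\nu\rangle$, where $\HH_B$ is the space of harmonic forms for a K\"ahler metric on $B$.

Let $w_1,\ldots,w_n$ be local coordinates on $B$. By \eqref{eq:dtheta}, the form $\de w_1\wedge\cdots\wedge\de w_n\wedge\bigwedge_j\theta_j$ is closed, so it is a holomorphic frame of $K_Z$. Therefore $K_Z$ is the pull-back of $K_B\otimes\bigotimes_jF_j\simeq K_B\otimes L^{-2}$. The automorphism $\phi$ multiplies these frames by $\det M=-1$, and the formula for $K_X$ follows.

Let $\omega$ be the pull-back of a K\"ahler form on $B\times E$. The bundle $\bigoplus_jF_j$ with its $\phi$-action induces a bundle on $B\times E$. A Hermitian metric on it defines a semi-positive $(1,1)$-form $\beta$ on $X$ that is a combination of the $\theta_i\wedge\bar\theta_j$ and is constant and positive on each fibre of $\pi$. Then $\de\beta$ lies in the ideal generated by the $1$-forms of $B\times E$. Hence
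$$ \omega^{n}\wedge\nu+\omega^{n+1}\wedge\beta^{d-1} $$
is a closed positive-definite form of type $(\dim X-1,\dim X-1)$. By \cite{michelsohn}, it is the $(\dim X-1)$-th power of a Hermitian metric, which is then balanced.
\end{proof}

\subsection{Deformations}

\begin{thm}\label{thm:kur}
Let $X=X(B;g_1,\ldots,g_s)$, and suppose that $H^0(B;\Theta_B)=0$ and $H^2(B;\OO_B)=0$. Then the completion of $\Kur(X)$ is the product of the hull of $\Def(B,f)$ with a smooth germ of dimension $\dim H^1(B;\OO_B)+1$.
\end{thm}

\begin{proof}
Let $\LL\subset\wedge^{0,\bullet}(Z;\Theta_Z)$ be the differential graded Lie sub-algebra of the elements invariant under $T$ and $\phi$. There are three steps.

\step{1}{The invariant Kodaira-Spencer algebra.}
As smooth bundles, $\Theta_Z$ is the sum of $\Theta_B$ and of the $F_j^*$, and the $(0,1)$-forms on $Z$ are the sum of those on $B$ and of the $\overline{F_{-j}}\subset W_j$. The automorphism $\phi$ acts on $F_j^*$ by $\lambda_j^{-1}$ and on $\overline{F_{-j}}$ by $\lambda_j$. So it acts on a $T$-invariant monomial by $\lambda^k$, where $k$ is the indicator function of a subset $J'\subseteq J$, possibly decreased by $1$ at one index. Since all $k_j\in\{-1,0,1\}$, Lemma \ref{lem:pisot} shows that $\lambda^k=1$ only for $k=0$. Either $J'=\varnothing$ and the monomial has values in $\Theta_B$, or $J'=\{j\}$ and it has values in $F_j^*$. That is,
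\begin{equation}\label{eq:L}
\LL^q \;=\; \wedge^{0,q}(B;\Theta_B)\;\oplus\;\bigoplus_{j\in J}\wedge^{0,q-1}\left(B;\Hom\left(F_j,\overline{F_{-j}}\right)\right) \;.
\end{equation}
In particular, $\LL^0$ consists of the lifts to $B\times T$ of the $(1,0)$-vector fields on $B$. If such a lift is holomorphic, then so is its projection. Hence $H^0(\LL)=0$.

\step{2}{The functor $\Def_\LL$ is isomorphic to $\Def(B,f)$.}
Write $\xi=(\mu,(\psi_j)_j)\in\LL^1\otimes\m$ according to \eqref{eq:L}. In the notation of Section \ref{subsec:ks}, the sheaf $\I_\xi$ is generated by $\I_\mu$ and by the graphs $F_j'$ of the maps $-\psi_j$. As $\psi_j$ varies, $F_j'$ runs exactly once through the rank-one sub-bundles of $\mathcal{C}^\infty_B\otimes W_j\otimes R$ that reduce to $F_j$ modulo $\m$.

Locally on $B$, and up to exchanging $u_j$ with $v_j$, the bundle $F_j'$ is generated by $\de u_j+h_j\,\de v_j$, where $h_j\in\mathcal{C}^\infty_B\otimes R$ reduces to $f_j$ in an affine coordinate of $\PP^1$. We have
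$$ \de\left(\de u_j+h_j\,\de v_j\right) \;=\; \de h_j\wedge\de v_j \;. $$
The quotient of the $1$-forms by $\I_\xi$ is locally free. It is the direct sum of the pull-back of the $1$-forms of $B$ modulo $\I_\mu$ and of the free modules generated by the $\de v_j$. Therefore $\xi$ is a Maurer-Cartan element if and only if $\mu$ is one and $\de h_j\in\I_\mu$, that is, $h_j\in\OO_\mu$, for all $j$.

So a Maurer-Cartan element of $\LL^1\otimes\m$ is the same as a Maurer-Cartan element $\mu$ on $B$ together with morphisms $(B,\OO_\mu)\to\PP^1$ extending the $f_j$. The Lie derivative along $a\in\LL^0\otimes\m$ annihilates $\de u_j$ and $\de v_j$. Hence $e^a$ acts on $\mu$ by the gauge action on $B$, and it replaces $h_j$ by $e^ah_j$. These are exactly the isomorphisms of deformations of $(B,f)$.

\step{3}{Passing to the suspension.}
Consider the subspace
$$ \mathfrak{M} \;:=\; \LL\oplus\mathfrak{N} \;\subset\; \wedge^{0,\bullet}(X;\Theta_X) \;, \qquad\text{ where }\qquad \mathfrak{N} \;:=\; \left(\wedge^{0,\bullet}B\oplus\C\,\de\bar z\right)\otimes\del_z \;. $$
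It is a direct sum of sub-complexes. No coefficient depends on $z$, so $\mathfrak{N}$ is Abelian and $\de\bar z\otimes\del_z$ commutes with $\LL$. For $\xi\in\LL$ and $\alpha\in\wedge^{0,\bullet}B$, we have $[\xi,\alpha\otimes\del_z]=\alpha'\otimes\del_z$, where $\alpha'$ is a $(0,\bullet)$-form on $Z$ invariant under $T$ and $\phi$. By \eqref{eq:invforms}, $\alpha'\in\wedge^{0,\bullet}B$. So $\mathfrak{M}$ is a differential graded Lie sub-algebra, and $\mathfrak{N}$ is an ideal in it.

We have $H^2(\mathfrak{N})=H^2(B;\OO_B)=0$. By the standard smoothness criterion, the projection $\mathfrak{M}\to\LL$ induces a smooth morphism $\Def_{\mathfrak{M}}\to\Def_\LL$. Its relative dimension is $\dim H^1(\mathfrak{N})=\dim H^1(B;\OO_B)+1$.

On the other hand, \eqref{eq:split}, Lemma \ref{lem:inv}, and Proposition \ref{prop:susp} give
$$ H^q(X;\Theta_X) \;=\; H^q(\LL)\oplus H^q(B;\OO_B)\,\del_z\;\oplus\;\de\bar z\wedge\left(H^{q-1}(\LL)\oplus H^{q-1}(B;\OO_B)\,\del_z\right) \;. $$
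Thus $H^q(\mathfrak{M})\to H^q(X;\Theta_X)$ is injective for every $q$. It is bijective for $q=1$, because $H^0(\LL)=0$. Hence $\Def_{\mathfrak{M}}\to\Def(X)$ is smooth and bijective on tangent spaces, so the two functors have the same hull. Together with Step 2, this proves the theorem.
\end{proof}

\section{Applications}

In this section, we prove the three results stated in the Introduction. The first two follow from Theorem \ref{thm:kur} by suitable choices of $B$; the third one needs only Corollary \ref{cor:ddbar}.

\subsection{An obstructed $5$-dimensional manifold}
A non-hyperelliptic curve of genus $4$ is canonically embedded in $\PP^3$ as the intersection of a cubic with a unique quadric. Its pencils of degree $3$ are cut out by the rulings of the quadric. There are two of them if the quadric is smooth, which is the general case, and one if it is a cone.

Let $C$ be a smooth intersection of a quadric cone with a cubic, and let $g\colon C\to\PP^1$ be given by its unique pencil $|L|$ of degree $3$. A tangent plane to the cone meets it in a double line, so $K_C\simeq L^2$.

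\begin{thm}\label{thm:five}
The manifold $X=X(C;g)$ is a balanced $\del\delbar$-manifold of complex dimension $5$ whose canonical bundle has order two. Its Kuranishi space is the germ $\{xy=0\}\subset(\C^{22},0)$.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop:X} with $s=1$. By Theorem \ref{thm:kur}, it remains to prove that the hull of $\Def(C,f)$ is $\{xy=0\}\subset(\C^{17},0)$.

Let $\mathcal{C}\to D$ be the Kuranishi family of $C$. It is universal, and $D$ is smooth of dimension $9$. The functor $\Def(C,g)$ is represented by the germ $U$ at $g$ of the space of maps from the fibres of $\mathcal{C}\to D$ to $\PP^1$. Its tangent and obstruction spaces are $H^0$ and $H^1$ of the cokernel of $\Theta_C\to g^*\Theta_{\PP^1}$, see \cite[\S3.4.2]{sernesi}. This is a torsion sheaf of length $12$, so $U$ is smooth of dimension $12$. The group $\PGL(2;\C)$ acts freely on the space of non-constant maps, preserving the projection to $D$. Hence $U\simeq G\times(\C^3,0)$ over $D$, where $G$ is a smooth $9$-dimensional germ parametrizing fibres of $\mathcal{C}\to D$ with a pencil of degree $3$.

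The fibre of $G\to D$ over the origin is a single point, so this map is finite. A general curve close to $C$ has exactly two pencils of degree $3$, and both tend to $|L|$ as its quadric tends to the cone. So $G\to D$ has degree two. Being a finite map between smooth germs of the same dimension, it is flat. Therefore $\OO_G\simeq\OO_D[t]/(t^2-\delta)$ for some $\delta\in\OO_D$ with $\delta(0)=0$. As $G$ is smooth, $\delta$ is part of a system of coordinates on $D$. It follows that
$$ G\times_DG \;\simeq\; \left\{t^2=t'^2\right\} \;\subset\; (\C^{10},0) \;. $$

The collection $f$ consists of the constant map $f_0$, of $f_1=g$, and of $f_{-1}$, which differs from $g$ by an automorphism of $\PP^1$. Every deformation of $f_0$ is constant, and so $f_0$ contributes one smooth parameter. Since $C$ has no infinitesimal automorphisms, $\Def(C,f)$ is represented by
$$ (U\times_DU)\times(\C,0) \;\simeq\; (G\times_DG)\times(\C^7,0) \;, $$
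as claimed.
\end{proof}

\begin{rem}
Along one component, the maps $f_1$ and $f_{-1}$ deform to the same pencil. Along the other one, they deform to the two different rulings of the quadric. Five is the least dimension that our construction produces, and we do not know whether there are examples of dimension three or four.
\end{rem}

\subsection{Murphy's law}
We use the following result of R. Vakil.

\begin{thm}[{\cite[Theorem 1.1, M1a]{vakil}}]\label{thm:vakil}
Let $S$ be a scheme of finite type over $\Q$ and $p\in S(\C)$. There is a smooth curve $\Gamma\subset\PP^n$ such that the germ of the Hilbert scheme of $\PP^n$ at $\Gamma$ is isomorphic, up to smooth factors, to the germ of $S_\C$ at $p$.
\end{thm}

We may assume $n\geq3$, since plane curves, like lines in $\PP^3$, are smooth points of their Hilbert schemes. In order to apply Theorem \ref{thm:kur}, we have to transfer this singularity to a manifold whose canonical class is twice a sum of pencils.

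\begin{prop}\label{prop:base}
For every smooth curve $\Gamma\subset\PP^n$ with $n\geq3$, there are a connected projective manifold $B$ and maps $g_1,\ldots,g_s\colon B\to\PP^1$ such that:
\begin{enumerate}[(i)]
\item $\Def(B)\sim\Hilb(\PP^n,\Gamma)$;
\item $K_B\simeq\bigotimes_jg_j^*\OO(2)$, and this bundle is ample;
\item $H^1(B;\OO_B)=H^2(B;\OO_B)=0$, and $H^1(B;g_j^*\OO(2))=0$ for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
We use additive notation for line bundles, and we omit pull-backs.

\step{1}{A rational manifold.}
Let $Y'$ be the blow-up of $\PP^n$ along $\Gamma$, and set $Y_0:=Y'\times\PP^1$. By Lemma \ref{lem:pairs} (i) and (iv), $\Def(Y')\sim\Hilb(\PP^n,\Gamma)$. Since $H^1(Y';\OO)=0$, the K\"unneth formula and the standard smoothness criterion show that $\Def(Y')\to\Def(Y_0)$ is smooth. Embed $Y_0$ in $\PP^r$ by a very ample bundle $H$ with $H^1(Y_0;H)=0$. As $Y_0$ is rational of dimension at least $4$, we have, using the Kodaira vanishing theorem,
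\begin{equation}\label{eq:van}
H^1(Y_0;H)=0 \;, \qquad H^q(Y_0;\OO)=0 \ \text{ for } q\geq1 \;, \qquad H^q(Y_0;-H)=0 \ \text{ for } q\leq3 \;.
\end{equation}
These vanishings persist on any iterated blow-up of $Y_0$ along smooth centres.

\step{2}{Resolving many pencils.}
Set $N:=2r-1$, and choose successively general linear subspaces $\Pi_1,\ldots,\Pi_N\subset\PP^r$ of codimension two. No line meets all of them. Indeed, the lines form a variety of dimension $2r-2$, and a general $\Pi_i$ misses any finite set of lines, so each $\Pi_i$ lowers the dimension of the set of lines meeting the previous ones.

Let $\Sigma_i\subset Y_{i-1}$ be the inverse image of $\Pi_i$, and let $Y_i$ be the blow-up of $Y_{i-1}$ along $\Sigma_i$. By the Bertini theorem, $\Sigma_i$ is a smooth complete intersection of two members of $|H|$, so its normal bundle is $H\oplus H$. The Koszul resolution
$$ 0\to\OO(-H)\to\OO^{\oplus2}\to\OO(H)\to\OO_{\Sigma_i}(H)\to0 $$
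and \eqref{eq:van} give $H^1(\Sigma_i;H)=0$. By Lemma \ref{lem:pairs} (ii) and (iv), $\Def(Y_i)\sim\Def(Y_{i-1})$.

The projection from $\Pi_i$ is a morphism $p_i\colon Y_i\to\PP^1$. Set $h_i:=p_i^*\OO(1)$. The manifold $Y_i$ is a divisor of the bundle $H\boxtimes\OO(1)$ on $Y_{i-1}\times\PP^1$, so there is an exact sequence
$$ 0\to\OO(-H)\boxtimes\OO(1)\to\OO\boxtimes\OO(2)\to\OO_{Y_i}(2h_i)\to0 \;. $$
By \eqref{eq:van}, $H^1(Y_i;2h_i)=0$. Hence $Y:=Y_N$ satisfies $\Def(Y)\sim\Hilb(\PP^n,\Gamma)$ and $H^1(Y;2h_i)=0$ for all $i$.

We claim that $A:=h_1+\cdots+h_N$ is ample on $Y$. It suffices to show that no curve is contracted by all the $p_i$. Since $Y\subset Y_0\times(\PP^1)^N$, such a curve would map onto a curve in $\PP^r$ that lies, for each $i$, in a hyperplane containing $\Pi_i$. The intersection of these hyperplanes would then contain a line, and this line would meet every $\Pi_i$. This contradicts the choice of the $\Pi_i$.

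\step{3}{Adjusting the canonical class.}
For large $m$, let $B\subset Y$ be a smooth member of the very ample system $|2mA-K_Y|$. By adjunction, $K_B=2mA|_B$. Set $s:=mN$, and let $g_1,\ldots,g_s$ be the restrictions of the $p_i$, each repeated $m$ times. Then (ii) holds.

By Serre vanishing and Serre duality, and since $\dim Y\geq4$, for large $m$ the groups
$$ H^1(Y;\OO(B)) \;, \quad H^2(Y;\Theta_Y(-B)) \;, \quad H^2(Y;2h_i-B) \;, \quad H^2(Y;\OO(-B)) \;, \quad H^3(Y;\OO(-B)) $$
all vanish. The restriction sequences to $B$ now give (iii), as well as $H^1(B;\OO_B(B))=0$. By Lemma \ref{lem:pairs} (ii) and (iii), $\Def(B)\sim\Def(Y,B)\sim\Def(Y)$, which proves (i).
\end{proof}

\begin{thm}\label{thm:murphy}
Let $S$ be a scheme of finite type over $\Q$ and $p\in S(\C)$. There is a balanced $\del\delbar$-manifold $X$ whose canonical bundle has order two, such that
$$ \Kur(X)\times(\C^a,0) \;\simeq\; (S_\C,p)\times(\C^b,0) $$
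for some integers $a,b\geq0$.
\end{thm}

\begin{proof}
Take $\Gamma$ as in Theorem \ref{thm:vakil}, take $B$ and $g_1,\ldots,g_s$ as in Proposition \ref{prop:base}, and set $X:=X(B;g_1,\ldots,g_s)$. By Proposition \ref{prop:X}, this is a balanced $\del\delbar$-manifold and $K_X$ has order two. Since $K_B$ is ample, $H^0(B;\Theta_B)=0$. So Theorem \ref{thm:kur} applies and gives $\Def(X)\sim\Def(B,f)$. We have $f_0^*\Theta_{\PP^1}\simeq\OO_B$ and $f_{\pm j}^*\Theta_{\PP^1}\simeq g_j^*\OO(2)$ for $j\geq1$, and these bundles have no first cohomology. Hence $\Def(B,f)\sim\Def(B)\sim\Hilb(\PP^n,\Gamma)$. The theorem follows by Section \ref{subsec:functors}.
\end{proof}

\subsection{Fibres of the Albanese map}
We finally turn to the question in \cite[\S2]{acrt}. Here the manifold to be suspended is a nilmanifold.

The polynomial $x^4+x+1$ has no real root. It is irreducible modulo $2$ and has an irreducible cubic factor modulo $3$, so its Galois group is the full symmetric group. Let $\alpha$ be an abstract root, which is a unit of $\Z[\alpha]$. Denote the complex roots by $\alpha_1$, $\alpha_2$, $\alpha_3=\bar\alpha_1$, $\alpha_4=\bar\alpha_2$; their product is $1$. We have
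\begin{equation}\label{eq:quartic}
\alpha_1^{k_1}\alpha_2^{k_2}\alpha_3^{k_3}\alpha_4^{k_4}=1 \qquad\text{ if and only if }\qquad k_1=k_2=k_3=k_4 \;.
\end{equation}
Indeed, suppose that a relation has $k_i\neq k_j$. Dividing it by its image under the transposition of $i$ and $j$, we find that $\alpha_i/\alpha_j$ is a root of unity. Then all such ratios are roots of unity, so all the roots have modulus one. By Kronecker's theorem they are roots of unity, which is impossible as the Galois group is not Abelian.

Let $G$ be the product of the Heisenberg group and the additive group, with the law
$$ (x_1,x_2,x_3,x_4)\cdot(y_1,y_2,y_3,y_4) \;=\; (x_1+y_1,\,x_2+y_2,\,x_3+y_3+x_1y_2,\,x_4+y_4) \;. $$
The embeddings $\alpha\mapsto\alpha_1$ and $\alpha\mapsto\alpha_2$ realize $\Z[\alpha]$ as a lattice in $\C^2$, and hence $G(\Z[\alpha])$ as a co-compact lattice in $G(\C)^2$. The map
$$ (x_1,x_2,x_3,x_4) \;\mapsto\; (\alpha x_1,\,\alpha x_2,\,\alpha^2x_3,\,\alpha^{-4}x_4) $$
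induces an automorphism $\phi$ of the $8$-dimensional complex parallelizable nilmanifold $Z:=G(\Z[\alpha])\backslash G(\C)^2$.

\begin{thm}\label{thm:albanese}
The suspension $X$ of $\phi$ is a $\del\delbar$-manifold of complex dimension $9$ with trivial canonical bundle. Every fibre of its Albanese map is isomorphic to $Z$, which does not satisfy the $\del\delbar$-Lemma.
\end{thm}

\begin{proof}
Let $\mathfrak{g}$ be the Lie algebra of $G(\C)$. A basis of $\mathfrak{g}^*$ is
$$ e_1=\de x_1 \;, \qquad e_2=\de x_2 \;, \qquad e_3=\de x_3-x_1\,\de x_2 \;, \qquad e_4=\de x_4 \;, $$
and the only non-zero differential is $\de e_3=-e_{12}$, where $e_{12}:=e_1\wedge e_2$, and so on. Give these forms the weights $1$, $1$, $2$, $-4$. Then $\wedge^\bullet\mathfrak{g}^*=V\oplus V'$, where
$$ V \;:=\; \C\langle1,e_1,e_2,e_{13},e_{23},e_{123}\rangle\otimes\wedge^\bullet\langle e_4\rangle \qquad\text{ and }\qquad V' \;:=\; \C\langle e_3,e_{12}\rangle\otimes\wedge^\bullet\langle e_4\rangle \;. $$
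The space $V$ consists of closed forms, and none of its weights is congruent to $2$ modulo $4$. The sub-complex $V'$ is acyclic, and all its weights are congruent to $2$ modulo $4$.

By Y. Sakane's theorem, \cite[Theorem 1]{sakane}, a complex parallelizable nilmanifold with complex Lie algebra $\mathfrak{n}$ has Dolbeault cohomology $\wedge^p\mathfrak{n}^*\otimes H^q(\bar{\mathfrak{n}})$ in bi-degree $(p,q)$, represented by left-invariant forms. For $\mathfrak{n}=\mathfrak{g}\oplus\mathfrak{g}$ this gives
$$ H^{\bullet,\bullet}_{\delbar}(Z) \;\simeq\; \wedge^\bullet\mathfrak{g}^*\otimes\wedge^\bullet\mathfrak{g}^*\otimes\overline{V}\otimes\overline{V} \;. $$
On a product of monomials of weights $k_1,\ldots,k_4$, the automorphism $\phi$ acts by $\alpha_1^{k_1}\cdots\alpha_4^{k_4}$. In particular it acts semi-simply. By \eqref{eq:quartic}, the product is invariant if and only if the four weights are equal. Their common value is a weight of $V$, so it is not a weight of $V'$. Hence the invariant part is represented by
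$$ \HH \;:=\; \bigoplus_{k\in\Z}V_k\otimes V_k\otimes\overline{V_k}\otimes\overline{V_k} \;, $$
where $V_k$ is the part of $V$ of weight $k$. This is a bi-graded space of closed invariant forms, stable under conjugation. By Corollary \ref{cor:ddbar}, $X$ satisfies the $\del\delbar$-Lemma.

The form $e_{1234}$ has weight zero. So the holomorphic volume form of $Z$ is $\phi$-invariant, and $K_X$ is trivial. Since $V_0=\C\langle1,e_{1234}\rangle$, the space $\HH$ contains no non-zero $1$-form, and $H^0(X;\Omega^1_X)=\C\,\de z$. As $\varpi\colon X\to E$ is a fibre bundle with connected fibre, it is the Albanese map. Its fibre $Z$ carries the non-closed holomorphic $1$-form $e_3$, so the Fr\"olicher spectral sequence of $Z$ does not degenerate at the first page.
\end{proof}

\end{document}
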